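\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ab}{\bar\alpha}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\qed}{\hfill$\blacksquare$}

\begin{document}

\title{FAILURE OF MASS RENORMALIZATION FOR A RELATIVISTIC ELECTRON
IN NON-PERTURBATIVE QED}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An electron with kinetic energy
$\sqrt{[\sigma\cdot(p+\sqrt\alpha A)]^2+m^2}$, or its spinless analog, is
coupled to the quantized radiation field with ultraviolet cutoff $\Lambda$.
We prove that for every $\alpha>0$ its binding energy to a nucleus is at least
a constant times $\Lambda$, however the bare mass $m\geq0$ is chosen. Hence
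the cutoff cannot be removed by mass renormalization. In fact, as
$\Lambda\to\infty$ the Hamiltonian, with the self-energy subtracted, commutes
asymptotically with the position, and the electron stops moving. For the
non-relativistic Pauli electron we prove that the ratio of the physical mass
to the bare mass diverges with $\Lambda/m$. The proofs use a position operator
that is read off from the track the electron leaves in the electric field.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The infinities of quantum electrodynamics are removed, order by order in
perturbation theory, by letting the bare parameters depend on an ultraviolet
cutoff. Whether this recipe yields a sensible theory when nothing is expanded
is another matter. A natural place to test it is a Hamiltonian with a fixed
number of electrons. There is then no vacuum polarization, and the parameter
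to be adjusted is the bare mass.

Lieb and Loss \cite{LL1} described a two-step program for such models. One
subtracts the self-energy, and then one tunes the bare mass in the hope of
recovering ordinary quantum mechanics with small corrections. They estimated
the self-energy for non-relativistic, relativistic and Pauli kinetic energies.
In \cite{LL2} they proposed to fix the bare mass by giving hydrogen its
observed binding energy, and they bounded that energy from above. To find out
whether the second step can be carried out, one needs bounds from below.

For a {\it spinless, non-relativistic} particle the outcome is now known.
Following work of Bach and Hach \cite{BH} on product states, Futakuchi found
the leading term of the self-energy \cite{F1}. He then showed \cite{F2} that
the effective mass, defined by the curvature of the dispersion relation,
exceeds $m(\Lambda/m)^{8/7-\epsilon}$ for large $\Lambda/m$, which rules out
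renormalization of that mass. The cause is diamagnetism: the particle lowers
its energy by digging a cavity in the field, and the cavity is heavy.

There were reasons to expect better from a relativistic electron with spin. Its
self-energy grows only linearly in $\Lambda$. The diamagnetic inequality fails
for it, and a magnetic field need not cost it any kinetic energy \cite{LY}.
Moreover, in covariant perturbation theory a massless electron stays massless.
The model in question, called the semi-relativistic Pauli--Fierz model, was
introduced in \cite{FGS,MS}. Its binding energy is at least that of the
electron without radiation \cite{HSa}, and for $m>0$ the inequality is strict
\cite{KM}. These results give no growth in $\Lambda$. For the non-relativistic
electron with spin, the dependence of the mass on $\Lambda$ has been studied in
perturbation theory \cite{HS,HI}.

We shall show that mass renormalization fails in the relativistic model, with
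or without spin, at every value of the coupling constant. No choice of bare
mass keeps the binding energy of hydrogen finite as the cutoff is removed, and
no choice allows a free electron of finite energy to move.

We now fix the notation and state the results. The units are such that
$\hbar=c=1$. The vector potential and the field energy are
\begin{align}
A(x)&=\sum_{\lambda=1,2}\int_{|k|\leq\Lambda}
\frac{\varepsilon_\lambda(k)}{\sqrt{2(2\pi)^3|k|}}
\bigl[a_\lambda(k)e^{ik\cdot x}+a^*_\lambda(k)e^{-ik\cdot x}\bigr]\,dk\ ,\\
H_f&=\sum_{\lambda=1,2}\int_{|k|\leq\Lambda}|k|\,a_\lambda^*(k)a_\lambda(k)\,dk\ .
\end{align}
Here $\varepsilon_1(k),\varepsilon_2(k)$ are real, orthonormal and
perpendicular to $k$, and the $a_\lambda(k)$ obey the canonical commutation
relations on the Fock space $\mathcal F$. Put
$$
P=p+\sqrt\alpha A(x)\ ,\qquad \ab=\min\{\alpha,1\}\ .
$$
With spin, the Hilbert space is $L^2(\R^3;\mathbb C^2)\otimes\mathcal F$ and
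$D=\sigma\cdot P$. Without spin, it is $L^2(\R^3)\otimes\mathcal F$ and $D$ is
the column $(P_1,P_2,P_3)$. In both cases $D$ is defined by closure from the
form domain $\cQ$ of $p^2+H_f$, and $|D|=(D^*D)^{1/2}$. The Hamiltonian is
\begin{equation}
H=t(|D|)+H_f\ ,
\end{equation}
where the kinetic energy is either {\bf relativistic} or
{\bf non-relativistic},
\begin{equation}
t(b)=\sqrt{b^2+m^2}-m\quad(m\geq0)\qquad\text{or}\qquad
t(b)=\frac{b^2}{2m}\quad(m>0)\ .
\end{equation}
As a self-adjoint operator, $H$ is defined by closing its quadratic form on
$\cQ$.

For a potential $V(x)$ let $E(V)$ be the infimum of
$\langle\Psi,(H+V)\Psi\rangle$ over normalized $\Psi\in\cQ$. The self-energy is
$E_0=E(0)$, and the {\bf binding energy} of hydrogen is
\begin{equation}
\Delta E=E_0-E(-\kappa/|x|)\ .
\end{equation}
Physically $\kappa$ is proportional to $Z\alpha$, but we treat it as an
independent parameter. The prescription of \cite{LL2} is to choose $m$ so that
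$\Delta E=\frac12m_{\rm phys}\kappa^2$. The letters $C,c$ denote positive
universal constants unless a dependence is indicated.

\begin{theorem}
For the relativistic kinetic energy, with or without spin, and for all
$\alpha>0$, $0<\kappa\leq1$, $\Lambda>0$ and $m\geq0$,
\begin{equation}
\Delta E\ \geq\ \frac{\Lambda}{1+\sqrt\alpha}\,
\exp\Bigl(-\frac{C}{\ab^3\kappa^6}\Bigr)\ .
\label{eq:main}
\end{equation}
\label{thm:hydrogen}
\end{theorem}

The bare mass does not appear on the right side. Thus the equation for $m$ has
no solution once $\Lambda/m_{\rm phys}$ exceeds a number that depends only on
$\alpha$ and $\kappa$. Even an electron with $m=0$ is bound by every nucleus,
although $|p|-\kappa/|x|\geq0$ for $\kappa\leq2/\pi$.

The power of $\Lambda$ in (\ref{eq:main}) is correct. For $\kappa<2/\pi$ the
energy $E(-\kappa/|x|)$ is finite \cite{KMS}, so scaling and the bounds
$b-m\leq t(b)\leq b$ give $\Delta E\leq C(\alpha,\kappa)\Lambda+m$. The
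coefficient in (\ref{eq:main}) is exponentially small in a power of
$1/\alpha$. Like the Landau pole, it limits the theory in principle and puts no
practical restriction on the cutoff.

One might suspect that the Coulomb singularity is to blame. The next theorem
shows that the effect is already present for bounded potentials, and for $V=0$.

\begin{theorem}
Take the relativistic kinetic energy, with or without spin. Fix $\alpha>0$, a
bounded real potential $V$ and $q\in\R^3$, and put $K=H+V-E(V)$. The following
hold as $\Lambda\to\infty$, uniformly in $m\geq0$.

\smallskip\noindent
{\rm(a)} $E(V)-E_0\to\operatorname{ess\,inf}V$.

\smallskip\noindent
{\rm(b)} $\bigl\|\,[(K+1)^{-1},e^{iq\cdot x}]\,\bigr\|
=O\bigl((\log\Lambda)^{-1/12}\bigr)$.

\smallskip\noindent
{\rm(c)} Fix an energy $\cE$ and a time $\tau$, and write
$\Psi_\tau=e^{-i\tau K}\Psi$. Then
$$
\langle\Psi_\tau,e^{iq\cdot x}\Psi_\tau\rangle
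-\langle\Psi,e^{iq\cdot x}\Psi\rangle\ \to\ 0\ ,
$$
uniformly over normalized $\Psi$ in the spectral subspace $K\leq\cE$.
\label{thm:static}
\end{theorem}

These are the properties of a particle of infinite mass. It has no zero-point
energy, its position commutes with the Hamiltonian, and its probability density
does not change in time.

For the non-relativistic electron we obtain the following.

\begin{theorem}
For the non-relativistic kinetic energy, with or without spin, and for every
$\alpha>0$, there is $c(\alpha)>0$ such that
\begin{equation}
\Delta E\ \geq\ c(\alpha)\,m\,\kappa^2\,\bigl(\log(\Lambda/m)\bigr)^{1/3}
\end{equation}
for all $0<\kappa\leq1$, whenever $\Lambda/m$ exceeds a number depending only
on $\alpha$.
\label{thm:pauli}
\end{theorem}

The case of interest is the one with spin, i.e., the Pauli operator. There the
theorem says that $m_{\rm phys}/m\to\infty$. It follows that any
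renormalization of the Pauli electron must send the bare mass to zero, as was
anticipated in \cite{LL1}.

All three theorems come from one construction, in which neither $t$, nor $m$,
nor the spin plays a role. It replaces a function of the position by a nearby
operator that almost commutes with $P$.

\begin{theorem}
Let $\alpha>0$ and $0<\eta\leq1$, and put
\begin{equation}
L=\exp\Bigl(\frac{C}{\ab^3\eta^6}\Bigr)\ ,\qquad
\cB=\frac L\Lambda\Bigl(1+\frac{H_f}\Lambda\Bigr)\ .
\label{eq:L}
\end{equation}
Let $f:\R^3\to\R$ have compact support and Lipschitz constant at most $1$.
There is a bounded, real Lipschitz function $\tilde f$ of $x$ and of finitely
many components of the electric field such that, as quadratic forms,
\begin{equation}
\sum_{j=1}^3\bigl|[P_j,\tilde f]\bigr|^2\leq\eta^2\ ,\qquad
|\tilde f-f(x)|\leq\cB\ ,\qquad
\tfrac12[\tilde f,[H_f,\tilde f]]\leq\cB\ .
\label{eq:dress}
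\end{equation}
\label{thm:dress}
\end{theorem}

For $f$ itself the first inequality holds only with $\eta=1$. The theorem
reduces this velocity at will, at a price that disappears with the cutoff.

The mechanism is as follows. When $P$ transports the electron, it lays a line of
electric flux along the path. Look at a path of length $s$ with resolution
$\ell\gg\Lambda^{-1}$. If its displacement is comparable to $s$, the flux line
stands out from the vacuum fluctuations by about $\sqrt{\alpha s/\ell}$
standard deviations. The number of distinguishable paths is $e^{Cs/\ell}$, so
for small $\alpha$ the fluctuations seem able to imitate the line at every
resolution. But a curve of finite length is nearly straight on most scales, and
there are far fewer nearly straight curves. At some resolution, therefore, the
line is visible. Fast motion thus leaves a record in the field, and $\tilde f$
uses this record to discount the motion.

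Several of these ideas have earlier sources. A flux line along one coordinate
axis is implicit in the operator-valued gauge transformation of \cite{LL1}.
Shifting the position by a multiple of the electric field goes back to Pauli
and Fierz \cite{PF}. Field-dependent positions or boosts were used to bound
effective masses in \cite{LS} and \cite{F2}. The detection of an unknown path
in noise is a problem in statistics \cite{ACHZ,BP}, and the straightness of
curves on most scales is an elementary case of the ideas of Jones \cite{J}. Our
formula for $\tilde f$ is modeled on McShane's extension of Lipschitz functions
\cite{Mc}.

Two questions are left open. We do not decide whether a bare mass tending to
zero can give the {\it non-relativistic} Pauli electron a finite effective
mass. We also do not treat the no-pair model of \cite{LL2}, because $\tilde f$
does not preserve the positive spectral subspace of the Dirac operator. No
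attempt has been made to optimize the exponents above.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{THE ELECTRIC FIELD}

Call a real vector field $w\in L^2(\R^3;\R^3)$ {\it admissible} if
${\rm div}\,w=0$ and its (unitary) Fourier transform $\widehat w$ vanishes for
$|k|>\Lambda$. Such fields are smooth and bounded. Define
\begin{equation}
g_w(k,\lambda)=i\sqrt{|k|/2}\ \varepsilon_\lambda(k)\cdot\widehat w(k)\ ,\qquad
\Pi(w)=a(g_w)+a^*(g_w)\ ,
\end{equation}
with $a(g)$ antilinear in $g$. Up to a sign, $\Pi(w)$ is the transverse
electric field integrated against $w$. These operators commute with one
another, and
\begin{equation}
[A_j(x),\Pi(w)]=i\,w_j(x)\ .
\label{eq:ccr}
\end{equation}
With all norms in $L^2$, we have
\begin{equation}
\||k|^{-1/2}g_w\|^2=\tfrac12\|w\|^2,\quad
\||k|^{1/2}g_w\|^2=\tfrac12\|\nabla w\|^2,\quad
\|g_w\|^2\leq\tfrac12\|w\|\,\|\nabla w\|\ .
\label{eq:norms}
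\end{equation}

In a state of bounded energy the electric field has Gaussian tails, apart from
a shift.

\begin{lemma}
Let $\psi$ be a unit vector in the spectral subspace $H_f\leq\cE$, and let
$\theta>0$. In the state $\psi$,
\begin{equation}
{\rm Prob}\Bigl(|\Pi(w)|>\|w\|\sqrt{2\cE}+\theta\Bigr)\leq
2\exp\Bigl(-\frac{\theta^2}{\|w\|\,\|\nabla w\|}\Bigr)\ .
\end{equation}
\label{lem:tail}
\end{lemma}

To prove this we may assume, by density, that $\psi$ contains a bounded number
of photons. The operator $a(g_w)$ leaves the subspace $H_f\leq\cE$ invariant.
By Schwarz's inequality and (\ref{eq:norms}), its norm there is at most
$\|w\|\sqrt{\cE/2}$. Normal ordering gives, for real $\mu$,
$$
\langle\psi,e^{\mu\Pi(w)}\psi\rangle
=e^{\mu^2\|g_w\|^2/2}\,\|e^{\mu a(g_w)}\psi\|^2
\leq\exp\Bigl(\tfrac12\mu^2\|g_w\|^2+|\mu|\,\|w\|\sqrt{2\cE}\Bigr)\ .
$$
Apply Markov's inequality with $\mu=\pm\theta/\|g_w\|^2$. \qed

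\bigskip

Next we consider functions of finitely many field components. In a
finite-dimensional real space of admissible fields choose a basis
$w^1,\dots,w^d$ that is orthonormal for the norm $\|\nabla w\|$. Put
$$
\xi(w)=-\Pi(w)/\sqrt\alpha\ ,\qquad \xi=(\xi(w^1),\dots,\xi(w^d))\ .
$$
The joint spectral measure of $(x,\xi)$ is absolutely continuous on
$\R^3\times\R^d$, and we identify functions on this space with the
corresponding operators. For $w$ in the span, $\xi(w)$ is a linear function on
$\R^d$ whose gradient has length $\|\nabla w\|$.

If $F(x,\xi)$ is smooth, and bounded together with its derivatives, then
(\ref{eq:ccr}) gives
\begin{equation}
[P_j,F]=-i\,\cV_jF\ ,\qquad
\cV_j=\frac\partial{\partial x_j}
+\sum_{\mu=1}^dw^\mu_j(x)\frac\partial{\partial\xi_\mu}\ .
\label{eq:V}
\end{equation}
Likewise,
\begin{equation}
[a_\lambda(k),F]=-\frac1{\sqrt\alpha}\sum_\mu g_{w^\mu}(k,\lambda)
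\frac{\partial F}{\partial\xi_\mu}\ ,\qquad
\tfrac12[F,[H_f,F]]=\frac1{2\alpha}|\nabla_\xi F|^2\ ,
\label{eq:aF}
\end{equation}
where the last identity, for real $F$, uses (\ref{eq:norms}). A bounded
Lipschitz function is the limit of its mollifications, and the gradients
converge boundedly and almost everywhere. Hence such a function maps $\cQ$ into
$\cQ$, and (\ref{eq:V}) and (\ref{eq:aF}) hold for it as well.

The vector fields $\cV_j$ have a simple meaning. If the electron is moved by
them along a path $\gamma$, then $\xi$ changes to $\xi^\gamma$, where
\begin{equation}
\xi^\gamma(w)=\xi(w)+\int_\gamma w\cdot dy\ .
\label{eq:flux}
\end{equation}
This is the flux line mentioned in the introduction.

We shall need the following localization formula. In it $z$ ranges over $\R^3$
or over a finite set.

\begin{lemma}
Let $F_z(x,\xi)$ be real, bounded Lipschitz functions such that, almost
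everywhere,
$$
\int F_z^2\,dz=1\ ,\qquad\int F_z\nabla F_z\,dz=0\ ,\qquad
\int|\cV F_z|^2\,dz\leq b^2\ .
$$
Here $\nabla$ is the gradient in all variables, and $\int|\nabla F_z|^2dz$ is
assumed to be bounded. Then, for $\Psi\in\cQ$ and either kinetic energy,
\begin{equation}
\int\langle F_z\Psi,HF_z\Psi\rangle\,dz\leq
\Bigl\langle\Psi,\Bigl(H+t(b)+\frac1{2\alpha}\int|\nabla_\xi F_z|^2dz\Bigr)\Psi
\Bigr\rangle\ .
\label{eq:ims}
\end{equation}
\label{lem:ims}
\end{lemma}

For the field energy, insert (\ref{eq:aF}) into
$\sum_\lambda\int|k|\,\|a_\lambda(k)F_z\Psi\|^2dk$ and integrate over $z$. The
cross term vanishes, and the square of the commutator gives the last term in
(\ref{eq:ims}). In the same way, (\ref{eq:V}) and the identity
$(\sigma\cdot v)^2=|v|^2$ for real $v$ give
\begin{equation}
\int\|DF_z\Psi\|^2dz\leq\|D\Psi\|^2+b^2\|\Psi\|^2\ .
\label{eq:D2}
\end{equation}
This settles the non-relativistic case.

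In the relativistic case let $\mathcal J$ be the isometry that sends $\Psi$ to
the function $z\mapsto F_z\Psi$. Put $S=(|D|^2+m^2)^{1/2}$ and
$S_b=(|D|^2+m^2+b^2)^{1/2}$. By (\ref{eq:D2}) and closure,
$\|S\mathcal J\Psi\|\leq\|S_b\Psi\|$ on the domain of $S_b$. For a contraction
$\mathcal J$, the Heinz inequality \cite{K} states that such a bound implies
$\|S^{1/2}\mathcal J\Psi\|\leq\|S_b^{1/2}\Psi\|$. Finally,
$S_b\leq S+t(b)$, since both sides are functions of $|D|$ and $S_b-S$ is
largest at $|D|=0$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{THE TRACK OF THE ELECTRON}
\label{sec:track}

In this section $\Lambda=1$, and $0<\delta\leq1/14$ is fixed. We construct a
family of admissible fields that is large enough to measure the displacement of
every path, yet so small that a state of moderate energy gives a large value to
none of them.

Let $C_1$ be a large universal constant. It is fixed in the two proofs below,
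whose other constants do not depend on it. We introduce the following
parameters.
\begin{itemize}
\item $M$ is the smallest power of $2$ with $M\geq C_1(\ab\delta^2)^{-5/4}$,
and $N=\lceil16M^2/\delta\rceil$.
\item The {\it widths} are the $N$ smallest powers of $2$ that are at least
$C_1/\delta$. The largest width is called $\bar\ell$.
\item The {\it lengths} are all powers of $2$ that are at least $C_1M\bar\ell$.
The smallest length is called $s_0$.
\end{itemize}
Once $C_1$ is fixed we have $N\leq C(\ab\delta^2)^{-3}$, and therefore
\begin{equation}
\bar\ell\leq s_0\leq\exp\bigl(C(\ab\delta^2)^{-3}\bigr)\ .
\label{eq:size}
\end{equation}

Take a length $s$, a width $\ell$ and an index $i\in\{1,2,3\}$, and put
$n=s/(M\ell)$. Take points $y_0,\dots,y_n\in\ell\mathbb Z^3$ such that
consecutive points are at most $2M\ell$ apart. Let $\Gamma$ be the polygon
through them, and define
$$
h(y)=\min\bigl\{1,\ (3-{\rm dist}(y,\Gamma)/\ell)_+\bigr\}\ .
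$$
The support of $h$ has volume at most $Cs\ell^2$, and $|\nabla h|\leq1/\ell$.
Fix once and for all a real Schwartz function $\varphi$ with $\int\varphi=1$
and with $\widehat\varphi$ supported in the unit ball. The {\bf test field}
belonging to these data is
\begin{equation}
w=(\varphi*h)\,e_i-\nabla u\ ,\qquad u=\Delta^{-1}\partial_i(\varphi*h)\ ,
\end{equation}
where $e_i$ is the $i$-th unit vector. It is the divergence free part of
$(\varphi*h)e_i$, so it is admissible and
\begin{equation}
\|w\|^2\leq Cs\ell^2\ ,\qquad\|\nabla w\|^2\leq Cs\ .
\label{eq:w}
\end{equation}
Moreover,
\begin{equation}
\|\varphi*h-h\|_\infty\leq C/\ell\ ,\qquad\|u\|_\infty\leq C\sqrt{s\ell}\ .
\label{eq:u}
\end{equation}
For the second bound, split $\int|\widehat h(k)|\,|k|^{-1}dk$ at $|k|=1/\ell$.
Schwarz's inequality bounds the two parts by $C\ell^{-1/2}\|h\|$ and
$C\ell^{1/2}\|\nabla h\|$.

We say that the test field is {\it attached} to a point $x$ if
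$|y_0-x|\leq2s$. A path means a Lipschitz curve, and $|\gamma|$ is its arc
length.

\begin{lemma}
Let $s$ be a length, let $\gamma$ be a path from $x$ to $x'$ with
$|\gamma|\leq s$, and let $i\in\{1,2,3\}$. There is a test field $w$ of length
$s$, attached to both $x$ and $x'$, such that
\begin{equation}
\Bigl|\int_\gamma w\cdot dy-(x_i'-x_i)\Bigr|\leq\delta s\ .
\label{eq:signal}
\end{equation}
\label{lem:path}
\end{lemma}

To prove this, parametrize $\gamma$ on $[0,s]$ with speed at most $1$. For
integers $\nu$ with $2^\nu\leq s$ let $\gamma_\nu$ be its linear interpolation
at the multiples of $2^\nu$. The derivative $\dot\gamma_\nu$ is the average of
$\dot\gamma$ over dyadic intervals. Hence the differences
$d_\nu=\dot\gamma_{\nu-1}-\dot\gamma_\nu$ are orthogonal in $L^2[0,s]$, and
$\sum_\nu\|d_\nu\|^2\leq s$.

Since $\gamma_{\nu-1}-\gamma_\nu$ vanishes at the multiples of $2^\nu$, its
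$L^2$ norm is at most $2^\nu\|d_\nu\|$. Summing, we find that
$2^{-\nu}\|\gamma-\gamma_\nu\|\leq\sum_{j\geq0}2^{-j}\|d_{\nu-j}\|$. Young's
inequality for sequences then gives
$$
\sum_\nu4^{-\nu}\|\gamma-\gamma_\nu\|^2\leq4s\ .
$$
There are $N$ widths, so for at least one width $\ell$, with $2^\nu=M\ell$,
$$
\|\gamma-\gamma_\nu\|^2\leq4sM^2\ell^2/N\leq\delta s\ell^2/4\ .
$$
Consequently $|\gamma-\gamma_\nu|\leq\ell$ outside a set of times of measure at
most $\delta s/4$.

Round the vertices of $\gamma_\nu$ to the nearest points of $\ell\mathbb Z^3$.
Consecutive points are then at most $M\ell+\sqrt3\,\ell\leq2M\ell$ apart. They
define a test field $w$, which is attached to $x$ and $x'$. Every point of
$\gamma_\nu$ lies within $\ell$ of the polygon $\Gamma$, so $h=1$ on $\gamma$
outside the exceptional set of times. Since $0\leq h\leq1$, the integral
$\int_\gamma h\,dy_i$ differs from $x_i'-x_i$ by at most $\delta s/4$. The
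gradient in $w$ contributes only $u(x)-u(x')$. By (\ref{eq:u}), the left side
of (\ref{eq:signal}) is therefore at most
$$
\delta s/4+Cs/\ell+C\sqrt{s\ell}\ .
$$
As $\ell\geq C_1/\delta$ and $s/\ell\geq C_1M\geq C_1^2/\delta^2$, this is at
most $\delta s$ when $C_1$ is large. \qed

\bigskip

Let $\mathcal W$ be a finite collection of test fields, and write $s(w)$ for
the length of $w$. We measure the evidence for a track near $x$ by
\begin{equation}
G(x,\xi)=\max_{w\in\mathcal W\text{ attached to }x}\
\frac{\bigl(|\xi(w)|-\delta s(w)\bigr)_+}{\sqrt{\delta s(w)}}\ ,
\label{eq:G}
\end{equation}
with $G=0$ if there is no such $w$. The normalization is chosen so that, by
(\ref{eq:w}), the Lipschitz constant in $\xi$ does not depend on the lengths:
\begin{equation}
|G(x,\xi+\zeta)-G(x,\xi)|\leq C\delta^{-1/2}|\zeta|\ .
\label{eq:Glip}
\end{equation}

\begin{lemma}
For every finite collection $\mathcal W$,
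\begin{equation}
G^2\leq\frac{C\bar\ell^{\,2}}{\ab\delta}\,(1+H_f)\ .
\end{equation}
\label{lem:G}
\end{lemma}

For the proof we may fix $x$, since it commutes with $\xi$ and $H_f$. The number
of test fields of length $s$ and width $\ell$ that are attached to $x$ is at
most
\begin{equation}
3\,(Cs/\ell)^3(CM)^{3n}\leq\exp\Bigl(C\,\frac s\ell\,\frac{\log M}M\Bigr)
\leq\exp\Bigl(CC_1^{-4/5}\,\ab\delta^2\,\frac s\ell\Bigr)\ .
\label{eq:count}
\end{equation}
Here we used $s/\ell=Mn$ and $(\log M)/M\leq CM^{-4/5}$.

Put $\beta=c_1\ab\delta/\bar\ell^{\,2}$, with a small universal $c_1$. Let
$v>0$, and let $\psi$ be a unit vector in the subspace $H_f\leq\beta v$. If
$G^2>v$, then $|\xi(w)|>\delta s+\sqrt{\delta sv}$ for some $w$ attached to
$x$. By (\ref{eq:w}), the shift in Lemma \ref{lem:tail} satisfies
$$
\alpha^{-1/2}\|w\|\sqrt{2\beta v}\leq C\sqrt{c_1\delta sv}
\leq\tfrac12\sqrt{\delta sv}\ .
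$$
We apply that lemma with $\theta=\sqrt\alpha\,(\delta s+\frac12\sqrt{\delta sv})$
and $\|w\|\,\|\nabla w\|\leq Cs\ell$. For each $w$, the event in question has
probability at most
$$
2\exp\Bigl(-c\,\ab\delta^2\frac s\ell-c\,\ab\delta\frac v\ell\Bigr)
\leq2\exp\Bigl(-c\,\ab\delta^2\frac s\ell-\beta v\Bigr)\ .
$$
For large $C_1$ the count (\ref{eq:count}) uses up at most half of the first
term in the exponent. Writing $s=2^js_0$ and $\ell=2^{-j'}\bar\ell$, we have
$\ab\delta^2s/\ell\geq C_1^22^{j+j'}$. Hence, again for large $C_1$,
$$
{\rm Prob}(G^2>v)\leq2e^{-\beta v}\sum_{j,j'\geq0}
\exp\bigl(-\tfrac c2C_1^22^{j+j'}\bigr)\leq e^{-\beta v}\ .
$$

Now split an arbitrary unit vector into its parts with $H_f\leq\beta v$ and
$H_f>\beta v$. The triangle inequality gives
$$
{\rm Prob}(G^2>v)\leq2e^{-\beta v}+2\,{\rm Prob}(H_f>\beta v)\ .
$$
Integration over $v$ yields $G^2\leq2\beta^{-1}(1+H_f)$. \qed

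%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{THE DRESSED POSITION}

{\it Theorem \ref{thm:dress}:} A dilation of $x$ and $k$ turns $P$ and $H_f$ at
cutoff $\Lambda$ into $\Lambda P$ and $\Lambda H_f$ at cutoff $1$. Under this
dilation the theorem for $f$ becomes the theorem for $\Lambda f(x/\Lambda)$ at
cutoff $1$. We therefore take $\Lambda=1$, and we use Section \ref{sec:track}
with $\delta=\eta/14$.

Let $\mathcal W$ consist of all test fields that have length at most
$s_0+4\|f\|_\infty/\delta$ and are attached to some point of the support of
$f$. This collection is finite. Let $\xi\in\R^d$ be the field variables of its
span, and define $G$ by (\ref{eq:G}).

\smallskip
{\bf Step 1}: Let $\gamma$ be a path from $x$ to $x'$, and abbreviate
$G=G(x,\xi)$ and $G'=G(x',\xi^\gamma)$. We claim that for every $\xi$,
\begin{equation}
|f(x')-f(x)|\leq14\delta|\gamma|+7\delta s_0+G^2+G'^2\ .
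\label{eq:key}
\end{equation}
In words, a path that shows no track at either end makes little progress for
its length.

The claim is obvious if $\delta|\gamma|\geq2\|f\|_\infty$, or if $f$ vanishes at
both ends. Otherwise let $s$ be the smallest length with $s\geq|\gamma|$, so
that $s\leq s_0+2|\gamma|$. Choose $i$ with $|x'-x|\leq\sqrt3\,|x'_i-x_i|$. The
test field $w$ of Lemma \ref{lem:path} then belongs to $\mathcal W$. By
(\ref{eq:G}),
$$
|\xi(w)|\leq\delta s+G\sqrt{\delta s}\leq\tfrac32\delta s+\tfrac12G^2\ ,
$$
and the same holds for $\xi^\gamma(w)$ with $G'$ in place of $G$. Equations
(\ref{eq:flux}) and (\ref{eq:signal}) give
$$
|x'_i-x_i|\leq\delta s+|\xi(w)|+|\xi^\gamma(w)|
\leq4\delta s+\tfrac12(G^2+G'^2)\ .
$$
Since $4\sqrt3<7$ and $|f(x')-f(x)|\leq|x'-x|$, this proves (\ref{eq:key}).

\smallskip
{\bf Step 2}: Define
\begin{equation}
f_*(x,\xi)=\inf_\gamma\Bigl\{f(x')+14\delta|\gamma|+2G(x',\xi^\gamma)^2\Bigr\}\ ,
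\qquad\tilde f=\min\{f_*,\|f\|_\infty\}\ .
\label{eq:inf}
\end{equation}
The infimum is over all paths that start at $x$, and $x'$ is the end point.
Evidently $|\tilde f|\leq\|f\|_\infty$.

The constant path shows that $f_*\leq f(x)+2G^2$. On the other hand, by
(\ref{eq:key}) the expression in braces is at least
$f(x)-7\delta s_0-G^2+G'^2$. This has two consequences. First,
\begin{equation}
|\tilde f-f(x)|\leq7\delta s_0+2G^2\ .
\label{eq:close}
\end{equation}
Second, every path that comes within $1$ of the infimum satisfies
\begin{equation}
G'^2\leq Y:=1+7\delta s_0+3G^2\ .
\label{eq:Y}
\end{equation}

\smallskip
{\bf Step 3}: We estimate the derivatives of $\tilde f$. Paths can be reversed
and joined, so for every path $\gamma$ from $x$ to $x'$,
\begin{equation}
|\tilde f(x',\xi^\gamma)-\tilde f(x,\xi)|\leq14\delta|\gamma|=\eta|\gamma|\ .
\label{eq:hor}
\end{equation}
To vary $\xi$, use a minimizing sequence of paths for $(x,\xi)$ as competitors
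for $(x,\xi+\zeta)$. Since $(\xi+\zeta)^\gamma=\xi^\gamma+\zeta$, the bounds
(\ref{eq:Glip}) and (\ref{eq:Y}) give
\begin{equation}
\tilde f(x,\xi+\zeta)-\tilde f(x,\xi)\leq
C\sqrt{Y/\delta}\ |\zeta|+C|\zeta|^2/\delta\ .
\label{eq:vert}
\end{equation}

The same inequality holds with $Y$ replaced by the constant $\|f\|_\infty+1$.
Indeed, if $\tilde f(x,\xi)=\|f\|_\infty$, the left side is not positive. If
$\tilde f(x,\xi)<\|f\|_\infty$, then the almost minimizing paths in
(\ref{eq:inf}) have $2G'^2\leq2\|f\|_\infty+1$. Thus $\tilde f$ is Lipschitz in
$\xi$, uniformly in $x$. The fields $w^\mu$ are bounded, so
$|\xi^\gamma-\xi|$ is at most a constant times $|\gamma|$. Together with
(\ref{eq:hor}), this shows that $\tilde f$ is Lipschitz on $\R^3\times\R^d$.

At a point where $\tilde f$ is differentiable, apply (\ref{eq:hor}) to short
straight paths and let $\zeta\to0$ in (\ref{eq:vert}). We obtain
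\begin{equation}
|\cV\tilde f|\leq\eta\ ,\qquad|\nabla_\xi\tilde f|^2\leq CY/\delta\ .
\label{eq:grad}
\end{equation}
By (\ref{eq:V}), the first bound is the first inequality in (\ref{eq:dress}).
By (\ref{eq:aF}), (\ref{eq:close}), (\ref{eq:grad}) and Lemma \ref{lem:G}, both
$|\tilde f-f|$ and $\frac12[\tilde f,[H_f,\tilde f]]$ are at most
$$
\frac C{\ab\delta}\Bigl(s_0+\frac{\bar\ell^{\,2}}{\ab\delta}\Bigr)(1+H_f)\ .
$$
In view of (\ref{eq:size}), the coefficient is bounded by a number $L$ of the
form (\ref{eq:L}). \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{RELATIVISTIC BOUNDS}

We begin with an estimate that holds for both kinetic energies. The idea is to
take an almost minimizing state of the free electron and to localize its
dressed position instead of $x$.

Let $\Lambda>0$ be arbitrary again. Fix $0<\eta\leq1$ and $R>0$, and put
\begin{equation}
r=\frac L\Lambda\Bigl(2+\frac{E_0}\Lambda\Bigr)\ .
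\label{eq:r}
\end{equation}
Let $\chi$ be the normalized Gaussian proportional to $e^{-|y|^2/3R^2}$. It
satisfies $\|\nabla\chi\|=1/R$ and $\int|y|\chi(y)^2dy\leq3R/2$.

\begin{lemma}
For either kinetic energy, if $0<\kappa\leq1$ and $R\geq8r/\kappa$, then
\begin{equation}
\Delta E\geq\frac{3\kappa}{8R}-t(\eta/R)\ .
\label{eq:bind}
\end{equation}
If $V$ is bounded, then for all $R>0$ and $y\in\R^3$,
\begin{equation}
E(V)-E_0\leq(V*\chi^2)(y)+t(\eta/R)+\frac r{R^2}+\frac{6r}R\|V\|_\infty\ .
\label{eq:pot}
\end{equation}
\label{lem:trial}
\end{lemma}

To prove this, let $0<\epsilon\leq\Lambda$, and take a normalized $\Psi\in\cQ$
with $\langle H\rangle\leq E_0+\epsilon$. Brackets denote expectations in
$\Psi$. The form of $H$ is continuous in the norm of $\cQ$, so we may assume
that $\Psi$ has compact support in $x$. Since $H_f\leq H$, we have
$\langle\cB\rangle\leq r$.

For $i=1,2,3$ choose a compactly supported function $f_i$, with Lipschitz
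constant $1$, that equals $x_i$ on the support of $\Psi$. Let
$X_i=\tilde f_i$ be given by Theorem \ref{thm:dress}. The $X_i$ commute with
each other and with $x$, and $\langle|x-X|\rangle\leq3r$.

Apply Lemma \ref{lem:ims} to $F_z=\chi(X-z)$, $z\in\R^3$. Because
$\int\partial_i\chi\,\partial_j\chi=\delta_{ij}/(3R^2)$, the inequalities
(\ref{eq:dress}) give
$$
\int|\cV F_z|^2dz\leq\frac{\eta^2}{R^2}\ ,\qquad
\frac1{2\alpha}\int|\nabla_\xi F_z|^2dz\leq\frac{\cB}{R^2}\ .
$$
Now let $V$ be bounded or equal to $-\kappa/|x|$. The operator $H$ is invariant
under joint translations of the electron and the field. Therefore
$$
E(V)\,\|F_z\Psi\|^2\leq\langle F_z\Psi,(H+V(x-z+y))F_z\Psi\rangle
$$
for all $z$ and $y$. Integration over $z$ yields
\begin{equation}
E(V)\leq E_0+\epsilon+t(\eta/R)+\frac r{R^2}
+\bigl\langle(V*\chi^2)(x-X+y)\bigr\rangle\ .
\label{eq:trial}
\end{equation}

If $V$ is bounded, then $V*\chi^2$ has Lipschitz constant at most
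$2\|V\|_\infty/R$, and (\ref{eq:pot}) follows. For the Coulomb potential take
$y=0$. By Jensen's inequality the last term in (\ref{eq:trial}) is at most
$-\kappa/(3r+3R/2)$. When $R\geq8r/\kappa$ this is at most $-\kappa/(2R)$, and
also $r/R^2\leq\kappa/(8R)$. Letting $\epsilon\to0$ gives (\ref{eq:bind}). \qed

\bigskip

For the rest of this section the kinetic energy is relativistic, so that
$t(b)\leq b$. All we need to know about the self-energy is the simple upper
bound of \cite{LL1}. If $\phi$ is a normalized electron wave function and
$|0\rangle$ is the vacuum, then
$$
\|D(\phi\otimes|0\rangle)\|^2=\|\nabla\phi\|^2+\frac{\alpha\Lambda^2}{4\pi^2}\ .
$$
Spreading out $\phi$, we find that for all $m\geq0$,
\begin{equation}
E_0\leq\frac{\sqrt\alpha}{2\pi}\Lambda\ ,\qquad
r\leq\rho:=(2+\sqrt\alpha)\frac L\Lambda\ .
\label{eq:rho}
\end{equation}

\bigskip

{\it Theorem \ref{thm:hydrogen}:} Take $\eta=\kappa/8$ and $R=8\rho/\kappa$ in
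(\ref{eq:bind}). Then
$$
\Delta E\geq\frac\kappa{4R}=\frac{\kappa^2\Lambda}{32(2+\sqrt\alpha)L}\ .
$$
This is (\ref{eq:main}), after a change of the constant $C$. \qed

\bigskip

{\it Theorem \ref{thm:static}:} For large $\Lambda$ choose $\eta$ so that
$L=\Lambda^{1/2}$. Then
\begin{equation}
\eta=O\bigl((\log\Lambda)^{-1/6}\bigr)\ ,\qquad\rho=O(\Lambda^{-1/2})\ ,
\label{eq:choice}
\end{equation}
and neither depends on $m$.

For (a), the bound $E(V)-E_0\geq\operatorname{ess\,inf}V$ is obvious. By
(\ref{eq:pot}), the upper limit of $\sup_m(E(V)-E_0)$ is at most
$(V*\chi^2)(y)$, for every $R$ and $y$. As $R\to0$ this tends to $V(y)$ for
almost every $y$, which proves (a).

We prove (b) in two steps, and we may assume that $q\neq0$.

\smallskip
{\bf Step 1}: Let $f$ be as in Theorem \ref{thm:dress}, and put
$$
U=e^{i|q|\tilde f}\ ,\qquad\mathcal K(\Psi)=\langle\Psi,(K+1)\Psi\rangle\ .
$$
We have $H_f\leq K+E_0+2\|V\|_\infty$. Hence, by (\ref{eq:rho}),
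\begin{equation}
\cB\leq\rho\,(K+1)\qquad\text{if }\Lambda\geq1+2\|V\|_\infty\ .
\label{eq:BK}
\end{equation}
Apply Lemma \ref{lem:ims} to the two functions $\cos(|q|\tilde f)$ and
$\sin(|q|\tilde f)$, which commute with $V$. With the parallelogram law this
gives, for $\Psi\in\cQ$,
\begin{equation}
\mathcal K(U\Psi)+\mathcal K(U^*\Psi)\leq2(1+\epsilon)\,\mathcal K(\Psi)\ ,
\qquad\epsilon=\eta|q|+\rho|q|^2\ .
\label{eq:concave}
\end{equation}
We take $\Lambda$ so large that $\epsilon\leq1$.

\smallskip
{\bf Step 2}: Inequality (\ref{eq:concave}) says that the energy is almost
concave along the orbit of $U$. A positive concave sequence on $\mathbb Z$ is
constant, and we now make this quantitative.

For $0\neq\Psi\in\cQ$ the numbers $c_n=\mathcal K(U^n\Psi)$, $n\in\mathbb Z$,
are positive and obey $c_{n+1}+c_{n-1}\leq2(1+\epsilon)c_n$. Thus
$\theta=\sup_nc_{n+1}/c_n$ is finite. Dividing the inequality by $c_n$, using
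$c_{n-1}/c_n\geq1/\theta$ and taking the supremum, we find that
$\theta+1/\theta\leq2+2\epsilon$. Hence $\theta\leq1+3\sqrt\epsilon$. The same
argument applies to $U^*$. Since $\cQ$ is a form core,
$$
(1+3\sqrt\epsilon)^{-1}(K+1)\leq U^*(K+1)U\leq(1+3\sqrt\epsilon)(K+1)\ .
$$
Taking inverses, we conclude that $\|[(K+1)^{-1},U]\|\leq3\sqrt\epsilon$.

It remains to remove the dressing. By (\ref{eq:dress}) and (\ref{eq:BK}),
$$
|U-e^{i|q|f}|^2\leq2|q|\,|\tilde f-f|\leq2|q|\rho\,(K+1)\ .
$$
The same holds for the adjoints, and therefore
$$
\bigl\|[(K+1)^{-1},e^{i|q|f}]\bigr\|\leq3\sqrt\epsilon+2\sqrt{2|q|\rho}\ .
$$
The right side does not depend on $f$. Let $f$ tend pointwise to
$q\cdot x/|q|$. The commutators converge strongly, so the bound holds for
$e^{iq\cdot x}$. With (\ref{eq:choice}) this proves (b).

\smallskip
For (c), note that (b) and the Weierstrass approximation theorem give
$\|[\Phi(K),e^{iq\cdot x}]\|\to0$, uniformly in $m$, for every continuous,
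compactly supported function $\Phi$ on $[0,\infty)$. Choose $\Phi$ with
$\Phi(v)=e^{-i\tau v}$ for $0\leq v\leq\cE$. Then $\Psi_\tau=\Phi(K)\Psi$ and
$\Psi=\Phi(K)^*\Psi_\tau$, so the difference in (c) equals
$\langle\Psi_\tau,[e^{iq\cdot x},\Phi(K)]\Psi\rangle$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{NON-RELATIVISTIC BOUNDS}

{\it Theorem \ref{thm:pauli}:} The self-energy is no longer linear in
$\Lambda$, but it is enough that it grows with a power smaller than $2$. For
the spinless particle and large $\Lambda/m$,
\begin{equation}
E_0\leq C(\alpha)\,m\,(\Lambda/m)^{12/7}\ .
\label{eq:127}
\end{equation}
This is the upper bound of \cite[Theorem 1.1]{LL1}, rescaled from $m=1$. A
complete proof is in \cite[Theorem 1.1]{BH}.

The bound also holds with spin. Indeed, since
${\rm Tr}\,\sigma_i\sigma_j=2\delta_{ij}$, every spinless state $\Psi$ satisfies
$$
\|\sigma\cdot P(\Psi\,\otimes\uparrow)\|^2
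+\|\sigma\cdot P(\Psi\,\otimes\downarrow)\|^2=2\|P\Psi\|^2\ .
$$
Thus one of the two spin directions has an energy no larger than that of
$\Psi$.

For large $\Lambda/m$ choose $\eta\leq1$ so that $L=(\Lambda/m)^{1/7}$. Then
$$
\eta^2=C\,\ab^{-1}\bigl(\log(\Lambda/m)\bigr)^{-1/3}\ .
$$
By (\ref{eq:r}) and (\ref{eq:127}) we have
$mr\leq C(\alpha)(m/\Lambda)^{1/7}$. Hence $2mr\leq\eta^2$ as soon as
$\Lambda/m$ exceeds a number depending only on $\alpha$. The radius
$R=4\eta^2/(m\kappa)$ then satisfies $R\geq8r/\kappa$, and
$t(\eta/R)=\kappa/(8R)$. Inequality (\ref{eq:bind}) gives
\begin{equation}
\Delta E\geq\frac\kappa{4R}=\frac{m\kappa^2}{16\eta^2}\ ,
\label{eq:last}
\end{equation}
which is the assertion. \qed

\bigskip

Finally, we justify the remark that follows Theorem \ref{thm:pauli}. The proof
of Lemma \ref{lem:trial} also applies without dressing, i.e., with
$\tilde f=f$, $\eta=1$ and $r=0$. As in (\ref{eq:last}), it gives
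$\Delta E\geq m\kappa^2/16$ for all $m$ and $\Lambda$. Suppose that $\Delta E$
stays bounded as $\Lambda\to\infty$, for some choice of $m(\Lambda)$. Then
$m(\Lambda)$ is bounded, so $\Lambda/m\to\infty$, and Theorem \ref{thm:pauli}
forces $m(\Lambda)=O((\log\Lambda)^{-1/3})$.

\end{document}
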